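# A short proof of Poyeton's comparison theorems for $(\varphi,\tau)$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poyeton showed how to recover $D_{\rm cris}(V)$ and $D_{\rm st}(V)$ from the $(\varphi,\tau)$-module of a $p$-adic representation $V$ over the Robba ring, and how its connection detects potential semistability. His proof rests on the Gao–Poyeton theory of locally analytic vectors in period rings. We replace that theory by two elementary estimates. The first says that Frobenius differences bound Galois differences. The second says that, at an irrational radius, the terms of a certain series cannot cancel.

## 1. Introduction

Let $K$ be a complete discretely valued field of characteristic $0$, with perfect residue field $\mathsf k$ of characteristic $p$. The prime $p=2$ is allowed. Put $F=W(\mathsf k)[1/p]$. Fix a uniformizer $\pi$ with minimal polynomial $E$ over $F$, and compatible $p^n$-th roots $\pi_n$ of $\pi$. Put $K_n=K(\pi_n)$, $K_\infty=\bigcup K_n$, $G=G_K$ and $H=G_{K_\infty}$. As usual,
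$$u=[\pi^\flat],\qquad \ell=\log u,\qquad t=\log[\varepsilon],\qquad \lambda=\prod_{n\ge0}\varphi^n\big(E(u)/E(0)\big).$$
Let $\chi$ be the cyclotomic character. Define the Kummer cocycle $c:G\to\mathbf Z_p$ by $g(u)=[\varepsilon]^{c(g)}u$. Its fibres are the cosets $gH$.

Let $R$ be the Robba ring over $F$ in the variable $u$. It lies in the extended Robba ring $\widetilde R=\widetilde{\mathbf B}^\dagger_{\rm rig}$. Put $B=\widetilde R[\ell,1/t]$. For a $p$-adic representation $V$ of $G$, let $\mathcal D(V)=D^\dagger_{\tau,\rm rig}(V)\subset\widetilde R\otimes V$ be its $(\varphi,\tau)$-module over $R$ [Ca, GP].

**Theorem 1** ([Po, Théorèmes A and B]). *Let $V$ be any $p$-adic representation of $G$.*

*(a) Inside $B\otimes V$,*
$$D_{\rm st}(V)=\big(\mathcal D(V)[\ell,1/\lambda]\big)^{\tau=1},\qquad D_{\rm cris}(V)=\big(\mathcal D(V)[1/\lambda]\big)^{\tau=1}.$$

*(b) If $V$ is semistable, then $\mathcal D(V)[\ell,1/\lambda]=R[\ell,1/\lambda]\otimes_FD_{\rm st}(V)$. If $V$ is crystalline, then $\mathcal D(V)[1/\lambda]=R[1/\lambda]\otimes_FD_{\rm cris}(V)$.*

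As in [Po, §2.1], "$\tau=1$" selects the elements fixed by $G$. These modules are already fixed by $H$, so it suffices to test one $\tau\in G$ with $\chi(\tau)=c(\tau)=1$. For $p=2$ such a $\tau$ need not exist, and the formulation with $G$ covers that case too.

**Theorem 2** ([Po, Théorème C and §3.5]). *The functor $D\mapsto\mathcal M(D)$ is an equivalence from filtered $(\varphi,N,\mathrm{Gal}(M/K))$-modules, with $M/K$ ranging over finite Galois extensions, to differential $(\varphi,\tau)$-modules over $R$ with locally trivial connection. The module $D$ is admissible if and only if $\mathcal M(D)$ is étale.*

*A representation $V$ is potentially semistable if and only if the connection on $\mathcal D(V)$ is locally trivial. In that case $\mathcal D(V)=\mathcal M(D_{{\rm st},M}(V))$ for large $M$.*

The definitions are recalled in §§5–6.

**Previous work.** The cyclotomic versions of both theorems are due to Berger [Be1, Be2]. Kisin [Ki] constructed $\mathcal M(D)$ for effective filtered $(\varphi,N)$-modules. Gao [Ga] constructed the connection on $\mathcal D(V)$ independently of Poyeton. The only proof of Theorems 1 and 2 that I know is Poyeton's. Besides the statement of the overconvergence theorem, it needs two substantial inputs from [GP].

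1. The elements of $\mathcal D(V)$ are locally analytic. This is extracted from the *proof* of overconvergence, which goes through cyclotomic $(\varphi,\Gamma)$-modules and a descent.
2. The $H$-fixed pro-analytic elements of $\widetilde R$ lie in $\bigcup\varphi^{-m}(R)$. This is [GP, Theorem 3.4.4], obtained by the methods of [BC, Be3].

Later work on these modules [Ga, KP, GZ] builds on the same theory.

**What is new.** We prove both inputs directly, in about a page together (§3). Proposition 3 deduces the first from the Frobenius equation alone, so it applies to any overconvergent étale $\varphi$-module. Proposition 4 proves the second by comparing valuations of monomials. Theorem 1 then takes a few lines, with no reduction to negative Hodge–Tate weights. These arguments use no $(\varphi,\Gamma)$-modules, Sen theory or slope filtrations. Overconvergence, which is needed to define $\mathcal D(V)$, enters only through its statement.

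For Theorem 2 we keep Berger's strategy and, like [Be2, Po], use the local monodromy and slope filtration theorems. Our two estimates supply the connection, and a single lattice replaces the compatible sequences of lattices used there. No result of [Po] is assumed. We do not treat its Theorems D–F, which concern Gao's theorem on finite $E$-height and changing the Kummer tower.

## 2. Background

### 2.1. Rings

Let $\mathbf C$ be the completion of $\overline K$, and let $A_{\inf}=W(\mathcal O_{\mathbf C^\flat})$. Normalize the valuation of $\mathbf C^\flat$ by $v(\pi^\flat)=1$. Then
$$\kappa:=v(\varepsilon-1)=[K:F]\,p/(p-1),\qquad v(\varepsilon^a-1)=\kappa\,p^{v_p(a)}\quad(a\in\mathbf Q_p).$$
For $r>0$, let $\widetilde{\mathcal E}^r$ be the ring of $z=\sum_{k\gg-\infty}p^k[z_k]\in W(\mathbf C^\flat)[1/p]$ with $k+rv(z_k)\to\infty$. Put
$$v_r(z)=\min_k\,(k+rv(z_k)),\qquad |z|_r=p^{-v_r(z)}.$$
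Let $\widetilde R^r$ be its completion for the norms $|\cdot|_\rho$ with $0<\rho\le r$. Put $\widetilde{\mathcal E}=\bigcup\widetilde{\mathcal E}^r$ and $\widetilde R=\bigcup\widetilde R^r$.

We use the following standard properties [Be1, §2; Ke2, §2]. The norms are multiplicative, and $G$ acts continuously by isometries. The map $\varphi:\widetilde R^{pr}\to\widetilde R^r$ is bijective, with $|\varphi z|_r=|z|_{pr}$. The ring $\widetilde{\mathcal E}$ is a field, and $\widetilde R^\times=\widetilde{\mathcal E}^\times$.

The element $\ell$ is a polynomial variable, with $g\ell=\ell+c(g)t$, $\varphi\ell=p\ell$ and $N=-d/d\ell$. Matrices carry the maximum norm, and bases are written as row vectors.

### 2.2. The inputs to Theorem 1

**(I1) Overconvergence** [GP; also GL for finite $\mathsf k$]. If $\mathbf v$ is a basis of $V$, then $\mathcal D(V)$ has an $H$-fixed basis $\mathbf e=\mathbf vY$, where $Y\in\mathrm{GL}_d(\widetilde{\mathcal E})$ and $Y^{-1}\varphi(Y)\in\mathrm{GL}_d(R)$.

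**(I2)** [Be1, Proposition 3.4, applied to Tate twists]. One has $D_{\rm st}(V)=(B\otimes V)^G$. This is a finite-dimensional $F$-space on which $\varphi$ is bijective, and $D_{\rm cris}(V)$ is the kernel of $N$ on it. The same holds over every finite extension $M$ of $K$. In particular, $B^{G_M}$ is the maximal absolutely unramified subfield $M_0$ of $M$.

**(I3)** [Li, Example 3.2.3]. The element $b=t/\lambda$ is a nonzero element of $A_{\inf}$, hence a unit of $\widetilde R$. Note that $\varphi(\lambda)/\lambda=E(0)/E(u)$ and $\varphi(b)/b=pE(u)/E(0)$ are units of $R$.

**(I4) Ax–Sen–Tate for $\widetilde R$.** Every $f\in(\widetilde R^r)^H$ is a convergent series $\sum_{a\in\mathbf Z[1/p]}f_au^a$ with $f_a\in F$, and $v_\rho(f)=\min_a(v_p(f_a)+\rho a)$ for $\rho\le r$. The series with integer exponents form $R^r$, and $R=\bigcup R^r$.

For completeness, here is Tate's trace argument for (I4). The field $\mathbf E=(\mathbf C^\flat)^H$ is the completed perfection of $\mathsf k((\pi^\flat))$. Hence these series form the closure of $W(\mathcal O_{\mathbf E})[1/pu]$. Approximate $f$ by $f'\in W(\mathcal O_{\mathbf E'})[1/pu]$, with $\mathbf E'/\mathbf E$ finite Galois. Taking $p$-power roots of an element of trace $1$ gives $\alpha\in\mathbf E'$ with $\operatorname{Tr}\alpha=1$ and $v(\alpha)>-1/r$. Then $|\operatorname{Tr}[\alpha]-1|_\rho<1$, so $\beta=[\alpha]/\operatorname{Tr}[\alpha]$ has trace $1$ and norm at most $p$. Thus $\operatorname{Tr}(\beta f')$ is one of our series, and $|f-\operatorname{Tr}(\beta f')|_\rho\le p|f-f'|_\rho$.

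### 2.3. Analytic elements

Choose $\sigma\in G$ with $\chi(\sigma)=1$ and $c(\sigma)\ne0$. This is possible because $K_\infty\not\subset K(\mu_{p^\infty})$. Replace $\sigma$ by its pro-$p$ component, so that $\sigma^s$ is defined for $s\in\mathbf Z_p$. Put $\Delta_n=\sigma^{p^n}-1$.

Call a function $\mathbf Z_p\to\widetilde R^{r_0}[1/t]$ *analytic* if, for every small $r$, it is given near $0$ by a convergent power series over the $|\cdot|_r$-completion of $\operatorname{Frac}\widetilde R^r$. Matrices and polynomials in $\ell$ are treated coefficientwise. Call $f\in B$ *analytic* if $s\mapsto\sigma^sf$ is analytic. We need three remarks.

**(A1)** The analytic elements form a ring containing $t$ and $\ell$. The inverse of an analytic unit of $B$ is analytic. The coefficients of an analytic $f=\sum f_j\ell^j$ are analytic, because substituting $\ell-sc(\sigma)t$ for $\ell$ in $\sigma^sf$ gives $\sum\sigma^s(f_j)\ell^j$.

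**(A2)** This is the Mahler–Amice criterion. If $f\in\widetilde R$ is analytic and $r$ is small, there is a constant $A$ such that
$$|\Delta_n^kf|_r\le(Ap^{-n})^k\qquad(k\ge1,\ n\gg0).$$
Indeed, the $k$-th difference of $s^j$ at $0$ is an integer, and it vanishes for $j<k$.

Conversely, suppose that for each small $r$ there is an $n$ with $|\Delta_n^kf|_r=O(p^{-2k})$. Then $f$ is analytic, because $\sigma^{p^ns}f=\sum_k\binom sk\Delta_n^kf$ and $|k!|\ge p^{-k}$.

**(A3)** Elements of $R$ are analytic. Indeed,
$$\Delta_n^k(u^a)=\big([\varepsilon^{p^nc(\sigma)a}]-1\big)^ku^a.\tag{1}$$
For $a\in\mathbf Z$, the bracket has norm at most $|[\varepsilon]^{p^n}-1|_r$, which tends to $0$.

## 3. The two estimates

**Proposition 3.** *Put $\|z\|=\max(|z|_r,|\varphi z|_r)$.*

*(a) For $z\in\widetilde{\mathcal E}^{pr}$ and $g\in G$, one has $\|gz-z\|\le|\varphi z-z|_r$.*

*(b) If $Y\in\mathrm{GL}_d(\widetilde{\mathcal E})$ and $P=Y^{-1}\varphi(Y)$ is analytic, then $Y$ is analytic.*

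*Proof.* (a) Scale so that $z\in W(\mathbf C^\flat)$, with reduction $z_0$, and put $\mu=|\varphi z-z|_r$. Choose $a_0\in\{0,\dots,p-1\}$ so that $x_0=z_0-a_0$ has the largest possible valuation. Since $z_0^p-z_0=\prod_{a\in\mathbf F_p}(z_0-a)$, we have
$$v(z_0^p-z_0)=\min\big(v(x_0),\,pv(x_0)\big).$$
Hence $\|[x_0]\|\le\mu$. So $z'=z-a_0-[x_0]$ is divisible by $p$ and still satisfies $|\varphi z'-z'|_r\le\mu$.

Repeating gives $z=a+\sum p^k[x_k]$, with $a\in\mathbf Z_p$ and $\|p^k[x_k]\|\le\mu$ for all $k$. Thus $\|z-a\|\le\mu$. Since $g$ is an isometry fixing $a$, (a) follows.

(b) Fix a small $r$ and put
$$A=\max(\|Y\|,\|Y^{-1}\|)\ge1,\qquad\eta=p^{-2},\qquad\delta=\eta^2/A^2.$$
By continuity and (A2), we can choose $g=\sigma^{p^n}$ so that $\Delta=g-1$ satisfies $\|\Delta Y\|\le\delta$ and $|\Delta^jP|_r\le\delta^j$ for all $j\ge1$. By (A2), it suffices to prove that $\|\Delta^kY\|\le A\eta^k$ for all $k$.

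This holds for $k=0$. Assume it up to $k$, and put $Z=(\Delta^kY)Y^{-1}$. The Leibniz rule for $\varphi(\Delta^kY)=\Delta^k(YP)$ gives
$$\varphi Z-Z=\sum_{j=1}^k\binom kj\,g^j(\Delta^{k-j}Y)\,(\Delta^jP)\,\varphi(Y)^{-1}.$$
Each term has $|\cdot|_r$-norm at most $A^2\eta^{k-j}\delta^j\le\eta^{k+1}$. So $\|\Delta Z\|\le\eta^{k+1}$ by (a). Therefore
$$\|\Delta^{k+1}Y\|=\|(\Delta Z)Y+g(Z)\Delta Y\|\le\max(A\eta^{k+1},A^2\eta^k\delta)=A\eta^{k+1}.\qquad\square$$

**Proposition 4.** *If $f\in\widetilde R$ is analytic and fixed by $H$, then $\varphi^m(f)\in R$ for $m\gg0$. If $f\in B$ is analytic and fixed by $H$, then $\varphi^m(f)\in R[\ell,1/\lambda]$ for $m\gg0$.*

*Proof.* The second statement follows from the first, applied to the coefficients of $\lambda^jf\in\widetilde R[\ell]$ for large $j$.

For the first, write $f=\sum f_au^a$ by (I4). Fix a small **irrational** $r$. By (A2), choose $\Delta=\Delta_n$ with $v_r(\Delta^kf)\ge k$ for all $k\ge1$. Put
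$$q=p^nc(\sigma),\qquad w(a)=\kappa\,p^{v_p(qa)},\qquad S=\{a\ne0:\ rw(a)<1\}.$$
We have $[\varepsilon^{qa}]-1\equiv[\varepsilon^{qa}-1]$ modulo $pA_{\inf}$. So $v_r([\varepsilon^{qa}]-1)$ equals $rw(a)$ for $a\in S$, and is at least $1$ otherwise. By (1), the partial sum $f_S=\sum_{a\in S}f_au^a$ therefore satisfies
$$v_r(\Delta^kf_S)\ge k+\min(0,v_r(f)).\tag{2}$$

The nonzero terms of the series $\Delta^kf_S$ have valuations
$$v_p(f_a)+r\big(a+kw(a)\big).\tag{3}$$
These are pairwise distinct. Indeed, $r$ is irrational, so (3) determines the rational number $a+kw(a)$. This number has the same $p$-adic valuation as $a$, because $v_p(\kappa)\ge1$. It therefore determines $v_p(a)$, then $w(a)$, then $a$.

So there is no cancellation, and each number (3) is at least the right side of (2). Since $rw(a)<1$, this is impossible for large $k$. Hence $f_a=0$ for all $a\in S$. In other words, the exponents occurring in $f$ have bounded denominators. $\square$

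Comparing valuations of monomials in the Kummer tower is also the idea behind Le Borgne's sharp form of Ax's theorem [LB].

## 4. Proof of Theorem 1

Take $\mathbf e=\mathbf vY$ as in (I1). By (A3) and Proposition 3, $Y$ is analytic. Write $g(\mathbf v)=\mathbf v\rho(g)$. Near $s=0$, the matrix $\rho(\sigma^s)=\exp(s\log\rho(\sigma))$ is a convergent power series in $s$.

(a) Let $x\in D_{\rm st}(V)=(B\otimes V)^G$, and write $x=\mathbf vW=\mathbf eX$. Since $\sigma^s(W)=\rho(\sigma^{-s})W$, the column $W$ is analytic. Hence so is $X=Y^{-1}W$. Moreover $X$ is fixed by $H$, because $x$ and $\mathbf e$ are. Proposition 4 gives
$$\varphi^m(x)=\varphi^m(\mathbf e)\,\varphi^m(X)\in\mathcal D(V)[\ell,1/\lambda]\qquad(m\gg0).$$
We finish as Berger and Poyeton do. One $m$ works for a whole basis of $D_{\rm st}(V)$, so
$$D_{\rm st}(V)=\varphi^mD_{\rm st}(V)\subset\mathcal D(V)[\ell,1/\lambda]\subset B\otimes V.$$
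Taking $G$-fixed elements gives the first formula. Taking the kernel of $N$ gives the second.

(b) If $V$ is semistable, a basis of $D_{\rm st}(V)$ has the form $\mathbf eX$ with $X\in\mathrm{GL}_d(B)$. The inverse is supplied by the dual basis of $D_{\rm st}(V^*)$. Both $X$ and $X^{-1}$ are analytic and fixed by $H$, so $\varphi^m(X)\in\mathrm{GL}_d(R[\ell,1/\lambda])$ for large $m$. This matrix expresses the basis $\varphi^m(\mathbf eX)$ of $D_{\rm st}(V)$ in the basis $\varphi^m(\mathbf e)$ of $\mathcal D(V)$. If $V$ is crystalline, it does not involve $\ell$. $\square$

**Complement.** For $V$ semistable with Hodge–Tate weights $\le0$, [Po, §2.1] adds a version of (a) over the ring $R^+$ of functions on the open unit disc, without inverting $\lambda$. This also follows.

By [Ki], we may take $\mathbf e$ to be a basis of a Kisin module. Its Frobenius matrix $P$ has entries in $W(\mathsf k)[[u]]$, and $\det P(0)\ne0$. Put $P_n=P\varphi(P)\cdots\varphi^{n-1}(P)$. As in Dwork's trick, $X_0=\lim P_nP_n(0)^{-1}$ converges over $R^+$, with $X_0(0)=1$ and $P\varphi(X_0)=X_0P(0)$.

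Write a basis of $D_{\rm st}(V)$ as $\mathbf eX_0Z$. The coefficients in $\ell$ of the entries of $Z$ span an $F$-subspace of $\operatorname{Frac}R$ that $\varphi$ maps onto itself. They are therefore invariant under $u\mapsto\zeta u$ for all $\zeta\in\mu_{p^\infty}$, hence constant. So $D_{\rm st}(V)$ lies in the $R^+[\ell]$-span of $\mathbf e$.

## 5. The connection

A *$\varphi$-module* $\mathcal D$ is a finite free $R$-module with a semilinear $\varphi$ whose matrix $P$, in a basis $\mathbf e$, is invertible. A *$(\varphi,\tau)$-module* also has a semilinear $G$-action on $\widetilde R\otimes\mathcal D$, commuting with $\varphi$, such that $H$ fixes $\mathcal D$ pointwise.

Write $g(\mathbf e)=\mathbf eU_g$. The relation $\varphi(U_g)=P^{-1}U_g\,g(P)$ shows that all the $U_g$ have entries in a single ring $\widetilde R^{r_0}$. We call $\mathcal D$ *differential* if $s\mapsto U_{\sigma^s}$ is analytic. This is the local analyticity under which [Po] defines the connection. The module $\mathcal D(V)$ is differential, since $U_g=Y^{-1}\rho(g)g(Y)$.

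Let $\mathcal D$ be differential. For $x\in B\otimes\mathcal D$, the function $s\mapsto\sigma^sx$ is analytic exactly when the coordinates of $x$ are analytic. For such $x$, put
$$\nabla x=\lim_{s\to0}\frac{\sigma^sx-x}{s\,c(\sigma)},\qquad\partial=t^{-1}\nabla.$$
The limit exists because the rings $\widetilde R^r$ are complete. It is again analytic, since $\frac d{ds}\sigma^sx=c(\sigma)\sigma^s\nabla x$. The Leibniz rule holds, and
$$\partial u=u,\qquad\partial\ell=1,\qquad\nabla\varphi=\varphi\nabla,\qquad\partial\varphi=p\varphi\partial.$$

**Lemma 5.** *The connection $N_\nabla=-\lambda\partial=-b^{-1}\nabla$ preserves $\mathcal D$.*

*Proof.* For $x\in\mathcal D$, the vector $gx$ depends only on $c(g)$. For $h\in H$ we have $c(hg)=\chi(h)c(g)$, so $h\nabla x=\chi(h)\nabla x$. Also $h(b)=\chi(h)b$. Thus $\nabla\mathbf e=b\,\mathbf eT$, where $T$ is an analytic, $H$-fixed matrix over $\widetilde R$. By Proposition 4 and (I3), for large $m$ the vectors
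$$\nabla\varphi^m(\mathbf e)=\varphi^m(b)\,\varphi^m(\mathbf e)\,\varphi^m(T)$$
lie in $b\mathcal D$. Since $\varphi^m(\mathbf e)$ is a basis and $\nabla R\subset bR$, the lemma follows. $\square$

## 6. Proof of Theorem 2

### 6.1. Classical inputs

Put $\xi=\log(u/\pi)$, a uniformizer of $B_{\rm dR}^+$ fixed by $H$. Let $\Lambda=\bigcup_nK_n[[\xi]]$. This is a discrete valuation ring, which we equip with $\partial=d/d\xi$.

**(J1) Localization** [Be1, §§2, 4; La]. For $f\in B$ and $n\gg0$, the element $\varphi^{-n}(f)$ defines $\iota_n(f)\in B_{\rm dR}$. The maps $\iota_n$ respect the ring operations and $G$, and
$$\iota_{n+1}\varphi=\iota_n,\qquad\iota_n(u)=\pi_n\exp(\xi/p^n),\qquad\iota_n(\ell)=\xi/p^n.$$
The map $\iota_n$ identifies the completion of $R^r$ at $\varphi^n(E)$ with $K_n[[\xi]]$. These points are the zeros of $\lambda$, and they are simple. An element $f$ of $R[1/\lambda]$, respectively $\widetilde R[1/\lambda]$, lies in $R$, respectively $\widetilde R$, if and only if $\iota_n(f)\in B_{\rm dR}^+$ for all $n\gg0$.

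By Lazard's theorems, $R$ is a Bézout domain. Moreover, for fixed $j$, any sequence of classes in $K_n[[\xi]]/\xi^j$ is of the form $(\iota_nf)_{n\gg0}$ with $f\in R$.

**(J2) Finite extensions** [Wi; Ke2, §2]. Let $M/K$ be finite Galois and $H_M=H\cap G_M$. The field of norms gives an unramified extension of the field $R^{\rm bd}$ of bounded elements of $R$, inside $\widetilde{\mathcal E}$, with group $H/H_M$. Its base change $R_M\subset\widetilde R$ is a $\varphi$-stable finite étale Galois extension of $R$ containing $M_0$.

Apply Proposition 3 to the matrix of conjugates of a basis over $R^{\rm bd}$. This shows that the elements of $R_M$ are analytic. By étaleness, $\partial$ on $R_M$ is the unique extension of $u\,d/du$.

**(J3) Local monodromy** [An, Ke1, Me]. Let $\mathcal N$ be a $\varphi$-module with an operator $\partial:\mathcal N\to\mathcal N$ satisfying the Leibniz rule for $u\,d/du$ and $\partial\varphi=p\varphi\partial$. Then $R_M[\ell]\otimes\mathcal N$ has a horizontal basis for some $M$.

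**(J4) Slopes** [Ke2, Theorems 6.3.3 and 6.4.1]. Let $\deg\mathcal D$ be the $p$-adic valuation of $\det P\in\widetilde{\mathcal E}^\times$. It can be computed in any basis over $\widetilde R$. An étale $\varphi$-module has degree $0$, and all its $\varphi$-submodules have degree $\ge0$. If $\mathcal D$ has degree $0$ and is not étale, it has a saturated $\varphi$-submodule $\mathcal D'$ of negative degree such that $\widetilde R\otimes\mathcal D'$ is the first Harder–Narasimhan step of $\widetilde R\otimes\mathcal D$.

### 6.2. One lattice

For a $\varphi$-module $\mathcal D$, let $L(\mathcal D)$ be the free $\Lambda$-module with bases $\iota_n(\mathbf e)$, for $n\gg0$, related by
$$\iota_n(\mathbf e)=\iota_{n+1}(\mathbf e)\,\iota_{n+1}(P).$$
For $x=\mathbf eX\in B\otimes\mathcal D$ and $n\gg0$, put $\iota_n(x)=\iota_n(\mathbf e)\iota_n(X)$. Then $\iota_{n+1}\varphi=\iota_n$, and the construction does not depend on $\mathbf e$.

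If $\mathcal D$ is differential, then $G$ acts on $B_{\rm dR}^+\otimes L(\mathcal D)$ by $g\iota_n=\iota_ng$. Also $\partial$ acts on $L(\mathcal D)[1/\xi]$ by $\partial\iota_n=p^{-n}\iota_n\partial$. The connection is *locally trivial* if $L(\mathcal D)[1/\xi]$ has a horizontal basis, or equivalently if it is trivial over $K_n((\xi))$ for large $n$. This is Berger's notion and the one used in the proofs of [Po, §3.4], although the definition printed there does not invert $\xi$.

A *modification* of $\mathcal D$ is a $\varphi$-module $\mathcal D'\subset\mathcal D[1/\lambda]$ with $\mathcal D'[1/\lambda]=\mathcal D[1/\lambda]$. By (J1), an element $x$ of $\mathcal D[1/\lambda]$, respectively $\widetilde R\otimes\mathcal D[1/\lambda]$, lies in $\mathcal D'$, respectively $\widetilde R\otimes\mathcal D'$, if and only if
$$\iota_n(x)\in B_{\rm dR}^+\otimes L(\mathcal D')\qquad(n\gg0).\tag{4}$$

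**Lemma 6** (compare [Be2, Théorème II.1.2]). *The map $\mathcal D'\mapsto L(\mathcal D')$ is a bijection from modifications of $\mathcal D$ to $\Lambda$-lattices in $L(\mathcal D)[1/\xi]$.*

*Proof.* Injectivity follows from (4). Put $L=L(\mathcal D)$, and let $L'$ be a lattice with basis $(y_i)$. Choose $j$ with $\xi^jL\subset L'\subset\xi^{-j}L$.

For $n\gg0$, the coordinates of $y_i$ in $\iota_n(\mathbf e)$ lie in $\xi^{-j}K_n[[\xi]]$. So (J1) gives $x_i\in\lambda^{-j}\mathcal D$ with $\iota_n(x_i)\equiv y_i$ modulo $\xi^jL$ for all $n\gg0$.

The module $\mathcal D'=\lambda^j\mathcal D+\sum Rx_i$ is free, because $R$ is Bézout. If $\mathbf e'$ is a basis, then $\iota_n(\mathbf e')$ is a basis of $L'$ for $n\gg0$. So is $\iota_n(\varphi\mathbf e')=\iota_{n-1}(\mathbf e')$. By (J1), the matrix of $\varphi$ in $\mathbf e'$ and its inverse have entries in $R$. $\square$

### 6.3. The functor

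Let $D$ be a filtered $(\varphi,N,\mathrm{Gal}(M/K))$-module. It is an $M_0$-space, with a filtration on $D_K=(M\otimes_{M_0}D)^G$. We identify $D$ with $M_0'\otimes D$ when $M$ is enlarged to $M'$. Put
$$\mathcal N(D)=\big(R_M[\ell]\otimes_{M_0}D\big)^{N=0,\,H}.$$
If $\mathbf d$ is a basis of $D$, then $\exp(\ell N)\mathbf d$ is an $R_M$-basis of the kernel of $N$, with the same Frobenius matrix as $\mathbf d$. By Galois descent, $\mathcal N(D)$ is a $\varphi$-module of degree $t_N(D)$, and
$$R_M[\ell]\otimes\mathcal N(D)=R_M[\ell]\otimes D,\qquad\widetilde R\otimes\mathcal N(D)=(\widetilde R[\ell]\otimes D)^{N=0}.$$
The second module is stable under $G$. Since $G_M$ fixes $D$ and the elements of $R_M[\ell]$ are analytic, $\mathcal N(D)$ is differential, and $\partial D=0$.

The map $x\mapsto\iota_n(\varphi^nx)$ on $D$ is independent of $n\gg0$. It identifies $B_{\rm dR}^+\otimes L(\mathcal N(D))$ equivariantly with $B_{\rm dR}^+\otimes_KD_K$. Under this identification,
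$$L(\mathcal N(D))=\Lambda\otimes_KD_K,\qquad\partial D_K=0.\tag{5}$$
To see this, let $\overline\Lambda=\bigcup K'[[\xi]]$, the union over finite $K'/K$. Since $R_M/R$ is étale, Hensel's lemma shows that, for $n\gg0$, the map $\iota_n$ sends any given element of $R_M[\ell]$ into $\overline\Lambda$, with $\iota_n\partial=p^n\partial\iota_n$. So $D$, and hence $D_K$, is horizontal in $\overline\Lambda\otimes L(\mathcal N(D))$ and spans it. Taking $H$-invariants gives (5).

Define $\mathcal M(D)$ to be the modification of $\mathcal N(D)$ with lattice
$$L(\mathcal M(D))=\sum_i\xi^{-i}\Lambda\otimes\mathrm{Fil}^iD_K.\tag{6}$$
By (4), it consists of the $x\in\mathcal N(D)[1/\lambda]$ with $\iota_n(x)\in\mathrm{Fil}^0(B_{\rm dR}\otimes D_K)$ for $n\gg0$. So this is the functor of [Po]. Again by (4), $\widetilde R\otimes\mathcal M(D)$ is stable under $G$. Thus $\mathcal M(D)$ is a differential $(\varphi,\tau)$-module, and it is locally trivial by (5).

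### 6.4. Full faithfulness

We have $B\otimes\mathcal M(D)=B\otimes_{M_0}D$, compatibly with $\varphi$, $N$ and $G$. By (I2) and (6),
$$D=(B\otimes\mathcal M(D))^{G_M},\qquad\mathrm{Fil}^iD_K=D_K\cap\xi^iL(\mathcal M(D)).\tag{7}$$
Hence every morphism $\mathcal M(D)\to\mathcal M(D')$ comes from a unique morphism $D\to D'$.

### 6.5. Essential surjectivity

Let $\mathcal D$ be differential and locally trivial. Let $\mathcal N$ be the modification whose lattice is spanned by a horizontal basis of $L(\mathcal D)[1/\xi]$. By Lemma 5 and (4), $\partial\mathcal N\subset\mathcal N$. By (J3), some $R_M[\ell]\otimes\mathcal N$ has a horizontal basis $\mathbf d$.

The function $s\mapsto\sigma^s\mathbf d$ is analytic with zero derivative, so it is constant on some $p^n\mathbf Z_p$. The group $H_M$ also fixes $\mathbf d$. The map $(s,h)\mapsto\sigma^sh$ is a homeomorphism from $\mathbf Z_p\times H$ onto the open set $c^{-1}(c(\sigma)\mathbf Z_p)$. So the stabilizer of $\mathbf d$ is open, and after enlarging $M$ it contains $G_M$.

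By (I2), $D=(B\otimes\mathcal D)^{G_M}$ is the $M_0$-span of $\mathbf d$. It is stable under $\varphi$, $N$ and $G$. Since $R_M[\ell]\otimes D=R_M[\ell]\otimes\mathcal N$, we get $\mathcal N=\mathcal N(D)$.

It remains to find the filtration. Put $L=L(\mathcal D)$ and $L_0=\Lambda\otimes D_K$, and choose $j$ with $\xi^jL_0\subset L\subset\xi^{-j}L_0$. By Lemma 5, $L$ is stable under $\xi\partial$. By (5), the eigenspaces of $\xi\partial$ on $\xi^{-j}L_0/\xi^jL_0$ are the spaces $\xi^i(K_\infty\otimes D_K)$. Therefore
$$L=\sum_i\xi^{-i}\Lambda W^i,\qquad W^i=(K_\infty\otimes D_K)\cap\xi^iL.$$
The space $\mathbf C\otimes_{K_\infty}W^i$ is the reduction modulo $t$ of $(B_{\rm dR}^+\otimes L_0)\cap t^i(B_{\rm dR}^+\otimes L)$. It is therefore stable under $G$. Its reduced echelon basis, relative to a basis of $D_K$, is then fixed by $G$. So $W^i=K_\infty\otimes\mathrm{Fil}^iD_K$ for a filtration of $D_K$. Lemma 6 gives $\mathcal D=\mathcal M(D)$.

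### 6.6. Admissibility

Recall that $D$ is *admissible* if $t_H(D)=t_N(D)$, and $t_H(D')\le t_N(D')$ for every subobject $D'$ with the induced filtration. By Galois descent, this condition is unchanged by enlarging $M$.

By (6) and (J1), $\det\mathcal M(D)=\lambda^{-t_H(D)}\det\mathcal N(D)$. The element $\varphi(\lambda)/\lambda=E(0)/E(u)$ has $p$-adic valuation $1$. Hence
$$\deg\mathcal M(D)=t_N(D)-t_H(D).\tag{8}$$
If $\mathcal M(D)$ is étale, then (J4) and (8), applied to the submodules $\mathcal M(D')$, show that $D$ is admissible.

Conversely, suppose that $D$ is admissible but $\mathcal M(D)$ is not étale. Take $\mathcal D'\subset\mathcal M(D)$ of negative degree as in (J4). Uniqueness of the Harder–Narasimhan filtration makes $\widetilde R\otimes\mathcal D'$ stable under $G$. So $\mathcal D'$ is a differential $(\varphi,\tau)$-module. It is locally trivial, because a subconnection of a trivial connection over a field is trivial.

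After enlarging $M$, we thus have $\mathcal D'=\mathcal M(D')$ for an injective morphism $D'\to D$. By (8), $t_H(D')>t_N(D')$. Passing to the induced filtration cannot decrease $t_H(D')$, so this contradicts admissibility.

### 6.7. Representations

Suppose $\mathcal D(V)$ is locally trivial, and write $\mathcal D(V)=\mathcal M(D)$. By (7), $D=(B\otimes V)^{G_M}=D_{{\rm st},M}(V)$. This has dimension $\dim V$, so $V$ is semistable over $M$. The filtration in (7) is the usual one, because $B_{\rm dR}^+\otimes L(\mathcal D(V))=B_{\rm dR}^+\otimes V$.

Conversely, let $V$ be semistable over $M$, and put $D=D_{{\rm st},M}(V)$. Bases of $\mathcal N(D)$ and of $\mathcal D(V)$ are both bases of $B\otimes V$. Their transition matrix is analytic, fixed by $H$ and killed by $N$. As in the proof of Theorem 1(b), Proposition 4 gives $\mathcal N(D)[1/\lambda]=\mathcal D(V)[1/\lambda]$. So $\mathcal D(V)$ is locally trivial by (5). $\square$
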